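# NONLINEAR RESPONSE THEORY IN STOCHASTIC RESONANCE

Claude

*Autonomous unpublished manuscript*

**Abstract**

The periodic response of an overdamped system in a double-well potential of any dimension is obtained to all orders in the force amplitude $A$, for low noise intensity $D$ and $A=O(D)$. The error is controlled uniformly in the frequency. The proof reduces the Fokker–Planck equation exactly to a two-state equation, for complex as well as real forces. The first-order term is the susceptibility of Dykman et al. (*Phys. Lett. A* **180**, 332, 1993). The radius of convergence of the response series is bounded below at every positive frequency, with a sharp constant $j=2.4048\ldots$, the first zero of the Bessel function $J_0$. At frequencies comparable to or above the switching rate, the radius is evaluated asymptotically for generic parameters, both for unequal and for symmetric wells.

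---

Stochastic resonance (SR), the enhancement of a periodic signal by noise, is most often analysed by expanding the signal in the amplitude of the force [1]. The standard setting is overdamped motion in a double-well potential,

$$dq=[-\nabla U(q)+F(t)]\,dt+\sqrt{2D}\,dB,\qquad F(t)=A\,\mathbf e\cos\Omega t, \tag{1}$$

where $q\in\mathbb R^d$, $B$ is a standard Brownian motion and $\mathbf e$ is a unit vector. At long times the mean coordinate is periodic,

$$\langle q(t)\rangle=\sum_k q^{(k)}e^{-ik\Omega t},\qquad q^{(1)}=\tfrac12A\chi(\Omega)+O(A^3). \tag{2}$$

Linear response theory (LRT) keeps only the susceptibility $\chi$. For $d=1$ and small $D$, Dykman et al. [2] expressed $\chi$ as the sum of two intrawell terms and an interwell term. This leaves open the higher terms of the expansion and the range of amplitudes in which it converges. The range of LRT itself, particularly at low frequencies, has been examined numerically [3].

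Two kinds of theory go beyond first order. The first is formal. It includes perturbation theory for the Fokker–Planck equation (FPE) [4], two-state models with modulated rates [5], and the evaluation of these rates through the logarithmic susceptibility [6] or by path integrals [7].

The second is rigorous, and treats slow forces of finite amplitude in one dimension. Imkeller and Pavlyukevich [8] showed that intrawell motion can invalidate a two-state description of the signal. Berglund [9] proved a sharp formula for the mean transition time, for a force with a diffusing phase, in a window of exponentially small frequencies. Landim and Lee [10] determined which well is occupied when the period is exponentially long. I know of no earlier result that controls the signal uniformly in frequency, or that gives the radius of convergence of its expansion.

The present paper supplies both, in any dimension, for $|A|\le KD$ with $K$ arbitrary but fixed. The FPE is first reduced exactly to the two-state equation (16), whose rates have the form predicted in [6]. This gives every harmonic to all orders in $A$, Eq. (21). The radius of convergence is then bounded below in (26) and evaluated in (27) and (29).

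We assume that $U\ge0$ is smooth, with nondegenerate critical points and exactly two local minima $q_1,q_2$. At infinity, $U\ge c|q|$, $|\Delta U|\le C|\nabla U|^2$, and $|\nabla U|$ tends to infinity at most polynomially. The barrier is a saddle $q_b$ of index one, which is the only critical point on its level $U_b$. The minima lie in different components of $\{U<U_b\}$, and the two trajectories $y_1,y_2$ of $\dot y=-\nabla U(y)$ that leave $q_b$ end at $q_1,q_2$.

Let $U_n=U(q_n)$, let $H_n,H_b$ be the Hessians, and let $-\kappa$ be the negative eigenvalue of $H_b$. The Eyring–Kramers rates [11], the populations and the equilibrium flux are

$$W_n=\frac{\kappa}{2\pi}\sqrt{\frac{\det H_n}{|\det H_b|}}\;e^{-(U_b-U_n)/D},\quad W=W_1+W_2,\quad w_n=\frac{W_{3-n}}{W},\quad \nu=w_1w_2W=w_nW_n. \tag{3}$$

We shall also need the magnitude of the logarithmic susceptibility [6],

$$\ell_n(\Omega)=\pm\left|\int_{-\infty}^{\infty}\mathbf e\cdot\dot y_n(s)\,e^{i\Omega s}ds\right|, \tag{4}$$

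with a fixed sign chosen so that $\ell_n(0)=\mathbf e\cdot(q_b-q_n)$.

At first we allow any force $F=Da(t)$, where $a$ is continuous, takes values in $\mathbb C^d$, and satisfies $|a|\le K$. Constants $c,C$ do not depend on $D$, $a$ or $t$. The symbol $o(1)$ refers to $D\to0$ and is uniform in $a$ and $t$, and hence in $\Omega$.

Let $\mu\propto e^{-U/D}$ be the Gibbs probability measure, write $\mu(\varphi)=\int\varphi\,d\mu$, and put $L=D\Delta-\nabla U\cdot\nabla$. If the distribution of $q$ is $f\mu$, the FPE reads

$$\partial_tf=Lf-Da\cdot\nabla f+(a\cdot\nabla U)f. \tag{5}$$

Its propagator $G=G(t,t-u)$ is an average over the undriven diffusion $Y$:

$$Gf(x)=E_x[Z_uf(Y_u)],\qquad Z_u=M_u\exp\int_0^ua(t-s)\cdot\nabla U(Y_s)\,ds, \tag{6}$$

$$M_u=\exp\left[-\sqrt{\tfrac D2}\int_0^ua(t-s)\cdot dB_s-\tfrac D4\int_0^u(a\cdot a)(t-s)\,ds\right].$$

For real $a$ this is Girsanov's formula combined with the reversibility of $Y$. The expression is analytic in $a$ and defines $G$ for complex forces. The composition law extends by analyticity, as does the identity

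$$\frac d{dt}\mu(\varphi f)=\mu(fL_a\varphi),\qquad L_a=L+Da\cdot\nabla, \tag{7}$$

for smooth $\varphi$ with polynomially bounded derivatives. The adjoint $G^*$ with respect to $\mu$ also has the form (6), with $Z$ replaced by $M$ and $a(t-s)$ by $-a(t-u+s)$. We use the notation

$$\|f\|=\sup|f|e^{-U},\qquad T=D^{-1/4},\qquad \delta=D^{2/5},\qquad \Phi_u=\int_0^u|\nabla U(Y_s)|\,ds.$$

The first step is to bound $Z$. For fixed $k,m>0$ and $u\le2T$, we claim that

$$E_x\exp[k\Phi_u+mU(Y_u)]\le Ce^{mU(x)}. \tag{8}$$

The argument is a smoothed form of the Łojasiewicz–Kurdyka bound on the length of a gradient path [12]. Take $\psi$ with $\psi(0)=0$ and

$$\psi'(v)=m+N\sum_{v_*}\frac{[(v-v_*)^2+D^2]^{-1/4}}{1+(v-v_*)^2},$$

where $v_*$ runs over the critical values of $U$. Then $\psi(v)-mv$ is bounded uniformly in $D$, $\psi'\le CD^{-1/2}$, and $D|\psi''|\le\psi'/3$. Therefore

$$e^{-\psi(U)}Le^{\psi(U)}=\psi'(D\Delta U-|\nabla U|^2)+D(\psi''+\psi'^2)|\nabla U|^2\le C\sqrt D-\tfrac12\psi'|\nabla U|^2.$$

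Outside a large compact set, $m|\nabla U|\ge2k$. Inside it, $\psi'|\nabla U|^2\ge cN(|\nabla U|-\sqrt D)$, because $|U-v_*|\le C|\nabla U|^2$ near a critical point. For large $N$ the right-hand side is thus at most $C\sqrt D-k|\nabla U|$, and Itô's formula gives (8).

For $u\le2T$ we also have $E|M_u|^4\le C$ and $E|M_u-1|^2\le CDT=o(1)$. The Cauchy–Schwarz inequality and (8) give

$$E_x\left[|Z_u|^2e^{2U(Y_u)+\Phi_u}\right]\le Ce^{2U(x)}. \tag{9}$$

In particular, $\|G\|\le C$ for $u\le 2T$.

Next we need two facts about the relaxation of $Y$. Fix $r$ so small that $U$ is uniformly convex within $2r$ of each minimum.

The first fact concerns a start with $|x-q_n|\le r$. The Lyapunov function $\exp(c|x-q_n|^2/D)$ shows that $Y$ stays within $2r$ of $q_n$ up to time $2T$ with probability $1-o(1)$. On this event it coincides with a diffusion $\tilde Y$ in a globally uniformly convex potential, for which $E|\tilde Y_s-q_n|^2\le e^{-cs}|x-q_n|^2+CD$. For $s\ge T/4$, the law of $\tilde Y_s$ is within $o(1)$ of its Gibbs measure in total variation. Indeed, two solutions with the same noise approach each other exponentially, and the remaining gap can be closed in unit time by a Girsanov shift.

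Consequently, for $T/4\le u\le2T$, the point $Y_u$ lies within $\delta$ of $q_n$ with probability $1-o(1)$. Apart from an event of probability $o(1)$, $\Phi_u$ has mean at most $C|x-q_n|+o(1)$.

The second fact is that, from a compact set, $Y$ reaches one of the two $r$-balls in mean time $O(\ln D^{-1})$ (cf. [13]). Near a critical point that is not a minimum, write its stable manifold as $x_+=\phi(x_-)$ in orthonormal unstable and stable coordinates, and put $X=x_+-\phi(x_-)$. The drift of $X$ vanishes at $X=0$ and is linearly expanding, so $L|X|^2\ge c|X|^2+D$. For large $N$, the function $v=-\ln(|X|^2+ND)$ then satisfies $Lv\le-c$.

Multiply each such $v$ by a fixed cutoff, sum over these critical points, and add $N'U\ln D^{-1}$. For large $N'$ the last term absorbs the cutoff errors, and the resulting function $V$ obeys $LV\le-c$ outside the two balls. It is at least $-C\ln D^{-1}$ everywhere and at most $C\ln D^{-1}$ on the compact set. Dynkin's formula gives the claim.

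Let $\mathcal B$ be the event that $Y_{T/2}$ is farther than $\delta$ from both minima. If $Y$ avoids the compact set $\{|\nabla U|\le1\}$ until time $T/8$, then $\Phi_{T/2}\ge T/8$. Otherwise the two facts apply from the time of entry. Hence $\sup_xE_x[e^{-\Phi_{T/2}};\mathcal B]=o(1)$, and (9) yields

$$E_x\left[|Z_{T/2}|e^{U(Y_{T/2})};\mathcal B\right]=o(1)\,e^{U(x)}\quad\text{uniformly in }x. \tag{10}$$

To define the populations of the wells, we use an error-function profile of the kind employed in [11]. Choose Morse coordinates $(\xi,\eta)$, tangent to orthonormal ones at $q_b$, in which $U=U_b-\kappa\xi^2/2+\sum\kappa_m\eta_m^2/2$ and $\xi<0$ on the side of $q_1$. Let $g(\xi)$ rise from 0 to 1 with

$$g'=c_D\,e^{-\kappa\xi^2/2D}\zeta(\xi),\qquad c_D\sim(\kappa/2\pi D)^{1/2}.$$

Here $\zeta$ is smooth and even, equals 1 for $|\xi|\le\delta$, and decreases to 0 at $|\xi|=\delta+\sqrt D$, with $|\zeta'|\le C/\sqrt D$.

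The set $\{U\le U_b+2\delta^2\}$ consists of a neck $|\xi|\le2\delta$, of diameter $O(\delta)$, and two pieces containing $q_1$ and $q_2$. Extend $g$ to these pieces by 0 and 1. Multiply it by a smooth function of $(U-U_b)/\delta^2$ that falls from 1 to 0 on $[1,2]$, and call the product $h_2$. Set

$$h_1=1-h_2,\qquad p_n=\mu(h_nf),\qquad \Lambda_nf=p_n/w_n,\qquad \Lambda=(\Lambda_1,\Lambda_2).$$

By Laplace's method, $h_n\mu/w_n$ is within $o(1)$ in total variation of the Gibbs measure of $\tilde Y$. Also $|\Lambda f|\le C\|f\|$.

In the neck, $|\nabla\xi|^2=1+O(\delta)$ and $L_a\xi=\kappa\xi+O(\delta^2)$, so that

$$L_ag=c_D\,e^{-\kappa\xi^2/2D}\left[D\zeta'(1+O(\delta))+O(\delta^2)\right].$$

On multiplying by $\mu$, the exponential in $\xi$ cancels and a Gaussian in $\eta$ remains. The two zones in which $\zeta'\ne0$ carry masses $\pm\nu(1+o(1))$. The $O(\delta^2)$ term has total variation $O(\nu\delta^3/D)=o(\nu)$. Terms containing a derivative of the cutoff in $U$ are $O(\nu D^{-C}e^{-\delta^2/D})$. Thus, with remainders measured in total variation,

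$$(L_ah_2)\,\mu=\nu(\sigma_1-\sigma_2)+o(\nu),\qquad D\,\mu(|\nabla h_2|)=o(\nu). \tag{11}$$

All these measures are supported in a fixed compact set. Each $\sigma_n$ is a probability measure supported within $D^{4/9}$ of the point $z_n$ at which $y_n$ crosses $|\xi|=\delta$. We fix the origin of time on $y_n$ by $y_n(0)=z_n$.

We can now estimate $G$. Suppose that $|x-q_n|\le\delta$ and $T/2\le u\le2T$. By the first relaxation fact, $Z_u\to1$ in probability and the law of $Y_u$ approaches $h_n\mu/w_n$. Since (9) provides uniform integrability,

$$Gf(x)=\Lambda_nf+o(1)\|f\|,\qquad |x-q_n|\le\delta. \tag{12}$$

For $T\le u\le2T$ and arbitrary $x$, split (6) at time $T/2$. Using (10) on $\mathcal B$ and (12) on its complement, we get

$$\|Gf\|\le C|\Lambda f|+o(1)\|f\|. \tag{13}$$

The same proof gives (13) for $G^*$.

If $|x-z_n|\le D^{4/9}$, the path $Y$ follows $y_n$. To see this, let $s_1$ be the time at which $y_n$ passes a fixed point of its orbit, so that $\delta e^{\kappa s_1}$ is of order one. Fix $s_2>0$, on which the constants may now depend, and consider $0\le s\le s_1+s_2$. Then $|y_n(s)-q_b|\le C\delta e^{\kappa s}$.

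As long as $X=Y-y_n$ satisfies $|X|\le\delta e^{\kappa s}$, the Hessian between the two paths is at least $-\kappa-C\delta e^{\kappa s}$. The drift of $|X|^2$ is therefore at most $2(\kappa+C\delta e^{\kappa s})|X|^2+2dD$. The integral of $\delta e^{\kappa s}$ is bounded, so the maximal inequality for supermartingales gives, for $0<\epsilon<1$,

$$\mathrm{Prob}\left(\sup_s e^{-\kappa s}|X_s|\ge\epsilon\delta\right)\le C\,\frac{D^{8/9}+D}{\epsilon^2\delta^2}\to0.$$

Hence both $X_{s_1+s_2}$ and $\int_0^{s_1+s_2}|\nabla U(Y)-\nabla U(y_n)|\,ds$ tend to zero in probability. For large $s_2$ both paths are then close to $q_n$, and the first relaxation fact controls the rest of the integral up to $T/2$. Let $s_2\to\infty$ after $D\to0$, and split (6) at $T/2$ as before. For $T\le u\le2T$ we obtain

$$Gf(x)=e^{S_n(t)}\Lambda_nf+o(1)\|f\|,\qquad S_n(t)=-\int_0^\infty a(t-s)\cdot\dot y_n(s)\,ds,\qquad |x-z_n|\le D^{4/9}. \tag{14}$$

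Finally, (7) and (11) show that the populations hardly change over such times:

$$|\Lambda Gf-\Lambda f|\le CTW\|f\|=o(1)\|f\|. \tag{15}$$

These estimates allow the fast motion to be eliminated exactly, by a graph transform [14]. Call a linear map $\Gamma$ from $\mathbb C^2$ to functions *admissible* if $\Lambda\Gamma=I$ and $\|\Gamma\|\le C_1$. Such maps exist because $\Lambda_nh_m=\delta_{nm}+o(1)$. For $T\le u\le2T$ put $\mathcal T\Gamma=G\Gamma(\Lambda G\Gamma)^{-1}$. By (15), $\Lambda G\Gamma=I+o(1)$. By (13), $\mathcal T\Gamma$ is admissible if $C_1$ is a large constant and $D$ is small. Moreover,

$$\mathcal T\Gamma-\mathcal T\Gamma'=[I-(\mathcal T\Gamma')\Lambda]\,G(\Gamma-\Gamma')\,(\Lambda G\Gamma)^{-1}.$$

Since $\Lambda(\Gamma-\Gamma')=0$, (13) shows that $\mathcal T$ is a contraction with ratio $o(1)$.

Iterating from the remote past therefore gives an admissible limit $\Gamma_t$, and $G(t,s)$ maps the range of $\Gamma_s$ onto that of $\Gamma_t$. The limit is periodic if $a$ is periodic. Being a uniform limit, it is analytic in the amplitude. For any solution $f$, the difference $f-\Gamma_t\Lambda f$ shrinks by a factor $o(1)$ in each interval $T$, again by (13). It vanishes if $\|f\|$ stays bounded as $t\to-\infty$.

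The $n$th column of $\Gamma_t$ has the form $Gf$, with $\|f\|\le C$ and $\Lambda_mf=\delta_{mn}+o(1)$. Substitute $\Gamma_t$ into $\dot p_2=\mu(fL_ah_2)$ and use (11) and (14). This proves the first result: **the populations of every solution bounded in the past obey exactly**

$$\dot p_2=-\dot p_1=\tilde W_1(t)\,p_1-\tilde W_2(t)\,p_2,\qquad \tilde W_n(t)=W_n\left[e^{S_n(t)}+o(1)\right]. \tag{16}$$

The rates do not depend on the solution. Conversely, each solution of (16) gives the solution $f=\Gamma_t(p_1/w_1,p_2/w_2)$ of (5).

We now return to the force (1), with complex $\alpha=A/D$ and period $\tau=2\pi/\Omega$. Write $\tilde W=\tilde W_1+\tilde W_2$, and let $\overline W$ be its mean over a period. If $e^{\tau\overline W}\ne1$, the unique periodic solution of unit mass has

$$p_1(t)=\frac1{e^{\tau\overline W}-1}\int_t^{t+\tau}\tilde W_2(s)\exp\left(\int_t^s\tilde W\right)ds. \tag{17}$$

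It is meromorphic in $|\alpha|<K$. For real $\alpha$ it is the long-time state of (1), since the period map has a positive transition density and so only one invariant measure of unit mass.

Extending the integral for $S_n$ to $s<0$ changes it by $O(\delta)$. Thus $S_n=\alpha|\ell_n|\cos(\Omega t-\theta_n)+o(1)$ with a real phase $\theta_n$, and

$$\overline W=\sum_nW_n\left[I_0(\alpha\ell_n)+o(1)\right], \tag{18}$$

where $I_0$ is the modified Bessel function. For $\Omega\le D$ we have simply $S_n=\alpha\ell_n\cos\Omega t+o(1)$, because $\int|s||\dot y_n|\,ds=O(\ln D^{-1})$.

Let $P_n$ be the periodic solution, given by the same quadrature as (17), of the explicit equation

$$\dot P_2=W_1e^{\alpha\ell_1\cos\Omega t}P_1-W_2e^{\alpha\ell_2\cos\Omega t}P_2,\qquad P_1+P_2=1. \tag{19}$$

Consider the domain $|\alpha|\le K$, $|\mathrm{Im}\,\alpha|\max_n|\ell_n|\le3/2$. In it $\mathrm{Re}\,\tilde W\ge cW$, so $|p_n|\le Cw_n$, $|\dot p_n|\le C\nu$ and $\|f\|\le C$. The Fourier coefficients with $k\ne0$ thus obey $|p_n^{(k)}|\le C\nu/(W+\Omega)$. The same bounds hold for $P_n$. Define

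$$\rho=\frac D{1+\Omega}+\frac{w_1w_2W}{W+\Omega}.$$

For $\Omega\le D$, the difference $p_2-P_2$ relaxes at a rate with real part at least $cW$, under a source $o(\nu)$. It is therefore $o(\nu/W)$, and its derivative is $o(\nu)$. For $\Omega>D$, the oscillating parts of $p_n$ and $P_n$ are $O(\nu/\Omega)=o(\rho)$. Up to this error their means are fixed by the mean rates, which agree by (18). In both cases,

$$p_n^{(0)}=P_n^{(0)}+o(1),\qquad p_n^{(k)}=P_n^{(k)}+o(\rho)\quad(k\ne0).$$

It remains to include the intrawell motion. We have $\langle q\rangle=\sum_n(q_np_n+x_n)$, where $x_n=\mu((q-q_n)h_nf)$. By (7) and (11),

$$\dot x_n=-\mu(h_nf\nabla U)+Dap_n+O(\nu).$$

Within $\delta$ of $q_n$, (12) and (15) give $f=p_n/w_n+o(1)$. The region outside contributes less than any power of $D$. Expanding $\nabla U$ to second order about $q_n$, we find

$$\dot x_n=-H_nx_n+D(a-\beta_n)p_n+o(D), \tag{20}$$

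where $\beta_n$ is the constant vector obtained by contracting $\frac12\nabla^3U(q_n)$ with $H_n^{-1}$.

Take Fourier coefficients in (20). The oscillating parts of $p_n$ contribute only $O(D\rho)$ to $x_n^{(k)}$. This proves the second result: **in the stated domain, for every $k\ge1$ and uniformly in $\Omega>0$,**

$$q^{(k)}=(q_2-q_1)P_2^{(k)}+\delta_{k1}\frac A2\sum_nP_n^{(0)}(H_n-i\Omega)^{-1}\mathbf e+o(\rho). \tag{21}$$

The domain contains all real $|\alpha|\le K$. It also contains a disc about $\alpha=0$ that is independent of $\Omega$, since $|\ell_n|$ is at most the length of $y_n$. By Cauchy's inequalities, (21) may be expanded term by term. It gives the coefficient of $A^m$, for every fixed $m$, with error $o(\rho D^{-m})$.

For $m=1$, Eq. (19) gives $P_2^{(1)}=\alpha\nu(\ell_1-\ell_2)/[2(W-i\Omega)]$. This term is negligible for $\Omega>D$, so $\ell_n$ may be taken at zero frequency. Hence

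$$\chi(\Omega)=\sum_nw_n(H_n-i\Omega)^{-1}\mathbf e+\frac{w_1w_2}D\,\frac W{W-i\Omega}\,[\mathbf e\cdot(q_2-q_1)]\,(q_2-q_1)+o(\rho/D). \tag{22}$$

For $d=1$ this is the formula of [2], with the prefactor $\pi^{-1}$ printed in its Eq. (17) corrected to $(2\pi)^{-1}$.

Suppose that $\mathbf e\cdot(q_2-q_1)\ne0$. Both terms of $\mathbf e\cdot\chi$ lie in the first quadrant, so $|\mathbf e\cdot\chi|\ge c\rho/D$, and the error in (22) is a relative one. Also, $q^{(1)}$ is odd in $\alpha$ and is $O(\rho)$ in the disc. For real $|A|\le KD$ and small $D$, therefore,

$$\left|q^{(1)}-\tfrac12A\chi\right|\le C\,(A/D)^2\,|A\chi|\qquad\text{for all }\Omega>0. \tag{23}$$

The condition $A\ll D$ thus suffices for LRT at every frequency, however low.

We turn to the radius of convergence $R$ of the series for $\langle q(t)\rangle$ in powers of $A$, with convergence understood uniformly in $t$. We first show that every pole of $p_1$ is a pole of $\langle q\rangle$. The converse is clear from $f=\Gamma_t\Lambda f$.

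Let $f^\circ$ and $p_n^\circ$ be the leading Laurent coefficients at a pole of $p_1$. They form a nonzero periodic solution with $p_1^\circ=-p_2^\circ$, so $p_2^\circ(t)=p_2^\circ(0)\exp(-\int_0^t\tilde W)$. Put $N^\circ=\sup_t\mu(|f^\circ|e^U)$.

If $\|\varphi\|\le1$, the function $\varphi'=\varphi-\sum_n h_n\Lambda_n\varphi$ has $\Lambda\varphi'=o(1)$. Then (13) gives $\|G^*\varphi'\|=o(1)$, whence

$$\mu(\varphi f^\circ(t))=\sum_np_n^\circ(t)\Lambda_n\varphi+o(1)N^\circ.$$

The supremum over $\varphi$ and $t$ gives $N^\circ\le C\sup|p_2^\circ|$. Taking $\varphi$ proportional to the components of $q$, we obtain

$$\langle q(t)\rangle^\circ=(q_2-q_1)\,p_2^\circ(t)+o(1)\sup|p_2^\circ|, \tag{24}$$

which is not identically zero.

By (17), a pole requires $\mathrm{Re}\,\overline W=0$. Let $j=j_1<j_2<\dots$ be the positive zeros of $J_0$, so that $I_0(x)=\prod_m(1+x^2/j_m^2)$. On the arc $x^2=-j^2e^{-i\phi}$, $0<\phi\le\pi$, the factors are $1-\epsilon_me^{-i\phi}$, with $\epsilon_m=j^2/j_m^2$. The first has argument $(\pi-\phi)/2$. Each of the others has argument between 0 and $\phi\,\epsilon_m/(1-\epsilon_m)$.

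Calogero's identity [15] states that $\sum_{m\ge2}(j_m^2-j^2)^{-1}=1/(2j^2)$, that is, $\sum_{m\ge2}\epsilon_m/(1-\epsilon_m)=1/2$. The total argument therefore lies in $[0,\pi/2]$. By symmetry and the minimum principle,

$$\mathrm{Re}\,I_0(x)>0\qquad\text{for }|x|<j. \tag{25}$$

Combining this with (18) proves the third result: **for any $K,\epsilon>0$, all sufficiently small $D$ and every $\Omega>0$,**

$$R\ge D\,\min\left\{K,\ \frac{j-\epsilon}{\max_n|\ell_n(\Omega)|}\right\}. \tag{26}$$

If $U_1>U_2$, then $W_2/W_1\to0$, and the maximum may be replaced by $|\ell_1(\Omega)|$.

The constant $j$ cannot be improved. Let $U_1>U_2$, and let $D\to0$ with $\Omega\to\Omega_0<\infty$ and $\Omega/W\to\gamma\in(0,\infty]$. With $\ell_n=\ell_n(\Omega_0)$, assume that $\ell_1\ne0$ and $J_0(j\ell_2/\ell_1)\ne0$. By (18) and Hurwitz's theorem, $\overline W$ has a zero tending to $\alpha_0=ij/\ell_1$. At this zero the integral in (17), taken at $t=0$ and divided by $\tau W_2$, tends to

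$$\frac1{2\pi}\int_0^{2\pi}\exp\left[\alpha_0\ell_2\cos\theta+\frac1\gamma\int_0^\theta e^{\alpha_0\ell_1\cos\theta'}d\theta'\right]d\theta.$$

(For finite $\gamma$ we have $\Omega\le D$, and for $\gamma=\infty$ the phases $\theta_n$ drop out.) This is an entire function of $1/\gamma$, equal to $J_0(j\ell_2/\ell_1)$ at $1/\gamma=0$. Whenever it is nonzero, the zero of $\overline W$ is a pole. Thus, **for unequal wells, for $\gamma=\infty$ and all but countably many finite $\gamma$,**

$$R=(j+o(1))\,\frac D{|\ell_1(\Omega_0)|}. \tag{27}$$

Consider finally the prototype of SR, with $U(-q)=U(q)$, $q_1=-q_2$ and $\ell=\mathbf e\cdot q_2\ne0$. Uniqueness of the periodic solution gives $\langle q(t+\tau/2)\rangle=-\langle q(t)\rangle$. If $\Omega\ge cW$, then $\sup|p_2^\circ|\le C|p_2^\circ(0)|$, and (24) shows that a pole requires

$$\exp\left(-\int_0^{\tau/2}\tilde W\right)=-1+o(1).$$

This is impossible when $\Omega/W\to\infty$, so in that case $R/D\to\infty$. When $\Omega/W\to\gamma\in(0,\infty)$, the poles in the variable $x=\alpha\ell$ can accumulate only at the roots of

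$$I_0(x)=i(2k+1)\gamma,\qquad k\in\mathbb Z. \tag{28}$$

To see that these roots do give poles, put $\theta=\Omega t$ and define

$$\mathcal E(\theta)=\frac1\gamma\int_0^\theta\cosh(x\cos\theta')\,d\theta',\qquad Q=\frac1\gamma\int_0^\pi\sinh(x\cos\theta)\,e^{\mathcal E(\theta)}d\theta.$$

Away from the discrete set where $I_0(x)\in i\gamma\mathbb Z$, the difference $p_2-p_1$ converges locally uniformly to the periodic solution of $m'=-\mathcal E'm+\gamma^{-1}\sinh(x\cos\theta)$. This solution has $m(0)=-Q/(1+e^{\mathcal E(\pi)})$, with $\mathcal E(\pi)=\pi I_0(x)/\gamma$. If $Q\ne0$ at a root of (28), the limit has a pole there. By the maximum principle, poles of the exact solution then converge to it.

It remains to show that $Q$ rarely vanishes. Fix $k$ and follow a root as $\gamma$ varies; by symmetry we may take it in the first quadrant. The root cannot meet the axes, on which $I_0$ is real. It is analytic in $\gamma$, since the critical points of $I_0$ lie on the imaginary axis.

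Along this branch, $\sum_m\arg(1+x^2/j_m^2)$ is constant. All terms are positive, and those with $j_m\le|x|$ are at least $\arg x$. For large $|x|$ there are at least $c|x|$ such terms, so $\mathrm{Im}\,x$ stays bounded. The formula $I_0(x)\sim e^x/\sqrt{2\pi x}$ now shows that the branch extends to all $\gamma>0$. It also gives $I_0(\mathrm{Re}\,x)\le C\gamma$ as $\gamma\to\infty$, so that $\mathcal E$ stays bounded.

On the two halves of $[0,\pi]$ we have $\sinh(x\cos\theta)=\pm\cosh(x\cos\theta)+O(1)$. Therefore

$$Q=2e^{\mathcal E(\pi/2)}-1-e^{\mathcal E(\pi)}+O(1/\gamma)=2i(-1)^k+O(1/\gamma).$$

On each of the countably many branches, $Q$ is thus analytic in $\gamma$ and not identically zero. It follows that, **for symmetric wells and all but countably many $\gamma\in(0,\infty)$,**

$$R=(r(\gamma)+o(1))\,\frac D{|\ell|},\qquad r(\gamma)=\min\{|x|:\ I_0(x)\in i\gamma(2\mathbb Z+1)\}. \tag{29}$$

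By (25), $r(\gamma)\ge j$. Since $ij$ is a simple zero of $I_0$, $r(\gamma)\to j$ as $\gamma\to0$. Since $|I_0(x)|\le e^{|x|}$, we also have $r(\gamma)\ge\ln\gamma$.

These radii differ from the static ones. For a constant force, the poles are the zeros of

$$\mu(e^{\alpha\mathbf e\cdot q})=\sum_nw_ne^{\alpha\mathbf e\cdot q_n}+o(1).$$

For symmetric wells the static radius is therefore asymptotically $\pi D/(2|\ell|)$. By (26), an arbitrarily small positive frequency raises it by a factor of at least $2j/\pi\approx1.53$ in the low-noise limit. For unequal wells the static radius is much larger than $D$, whereas the dynamic radius (27) is of order $D$. The pole responsible is weak, since (17) is proportional to the small rate $W_2$.

The susceptibility of [2] is thus the first term of a convergent series, each term of which follows from (19) and (21) in any dimension and uniformly in frequency. The results are restricted to gradient systems and to amplitudes of order $D$, and no rate is claimed for the $o(1)$ errors. For $\Omega\ll W$, and for the exceptional parameter values excluded above, only the lower bound (26) on the radius has been established.

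## REFERENCES

1. L. Gammaitoni, P. Hänggi, P. Jung and F. Marchesoni, *Rev. Mod. Phys.* **70** (1998) 223.

2. M.I. Dykman, H. Haken, Gang Hu, D.G. Luchinsky, R. Mannella, P.V.E. McClintock, C.Z. Ning, N.D. Stein and N.G. Stocks, *Phys. Lett. A* **180** (1993) 332; arXiv:chao-dyn/9308002.

3. J. Casado-Pascual, J. Gómez-Ordóñez, M. Morillo and P. Hänggi, *Europhys. Lett.* **58** (2002) 342.

4. Hu Gang, G. Nicolis and C. Nicolis, *Phys. Rev. A* **42** (1990) 2030.

5. B. McNamara and K. Wiesenfeld, *Phys. Rev. A* **39** (1989) 4854; J. Casado-Pascual, J. Gómez-Ordóñez, M. Morillo and P. Hänggi, *Phys. Rev. Lett.* **91** (2003) 210601; G. Diezemann, arXiv:2208.07680.

6. V.N. Smelyanskiy, M.I. Dykman, H. Rabitz and B.E. Vugmeister, *Phys. Rev. Lett.* **79** (1997) 3113; V.N. Smelyanskiy, M.I. Dykman and B. Golding, *Phys. Rev. Lett.* **82** (1999) 3193.

7. J. Lehmann, P. Reimann and P. Hänggi, *Phys. Rev. Lett.* **84** (2000) 1639.

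8. P. Imkeller and I. Pavlyukevich, *Stoch. Dyn.* **2** (2002) 463.

9. N. Berglund, *An Eyring–Kramers law for slowly oscillating bistable diffusions*, arXiv:2007.08443.

10. C. Landim and J. Lee, *Metastability for one-dimensional parabolic equations with slowly varying drift*, arXiv:2612.20432.

11. A. Bovier, M. Eckhoff, V. Gayrard and M. Klein, *J. Eur. Math. Soc.* **6** (2004) 399; C. Landim, M. Mariani and I. Seo, *Arch. Ration. Mech. Anal.* **231** (2019) 887.

12. K. Kurdyka, *Ann. Inst. Fourier* **48** (1998) 769.

13. Y. Kifer, *Israel J. Math.* **40** (1981) 74.

14. M.W. Hirsch, C.C. Pugh and M. Shub, *Invariant Manifolds* (Springer, Berlin 1977).

15. F. Calogero, *Lett. Nuovo Cimento* **20** (1977) 254; see also Á. Baricz, D. Jankov Maširević, T.K. Pogány and R. Szász, arXiv:1402.0747, Eq. (1.1).
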